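# Approach to stationarity for the open exclusion process at arbitrary asymmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** The generating function of the current entering the asymmetric simple exclusion process (ASEP) grows as $\mathcal N e^{tE}$ at late times. The rate $E$ is known, but the amplitude $\mathcal N$, which carries the dependence on the initial state, has been computed only for totally asymmetric hopping. We obtain $\mathcal N$ in terms of a Fredholm determinant for every system size, every asymmetry and all entry and exit rates in the maximal current phase, starting from the empty, full or stationary state. At fixed asymmetry, its large scale limit is universal and agrees with the formulas conjectured by Prolhac for the KPZ fixed point. At weak asymmetry, it converges to new crossover functions.

---

Driven particles and growing interfaces in one dimension fluctuate according to the KPZ universality class [1]. In a finite system the fluctuations eventually become stationary, and the generating function of the height then grows exponentially in time. The growth rate is the same for all initial states. The amplitude in front of the exponential is not, and it is all that remains of the initial state at late times.

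With periodic boundaries, the whole time evolution is known at the KPZ fixed point [2]. With open boundaries, Prolhac [3] studied the totally asymmetric process (TASEP) with unit boundary rates. He wrote the amplitude as a Brownian average for any initial condition, and conjectured explicit formulas for the empty, full and stationary states. Liao, Yang and Zhang [4] have since diagonalized open TASEP for all boundary rates and found the transition probabilities of the open KPZ fixed point.

The explicit formulas of [3,4] rest on a special feature of TASEP: its Bethe equations reduce to a single polynomial equation. This fails as soon as particles may hop backward. The growth rate is then still known [5,6], but to our knowledge the amplitude is not. We compute it in this letter. Proofs are in the Supplementary Material.

We consider $L$ sites, each holding at most one particle. Particles hop to the right at rate $1$ and to the left at rate $q\in[0,1)$. They enter at site $1$ at rate $\alpha$ and leave from site $L$ at rate $\beta$. With
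$$a=\frac{1-q}{\alpha}-1,\qquad b=\frac{1-q}{\beta}-1,$$
the maximal current phase is $|a|,|b|<1$, which we assume throughout. The height $H_0(t)$ at the left boundary is the number of particles that have entered up to time $t$. Up to exponentially small relative corrections,
$$\langle e^{\gamma H_0(t)}\rangle\simeq\mathcal N(\gamma)\,e^{tE(\gamma)} .\tag{1}$$
The cumulants of $H_0(t)$ therefore behave as $c_kt+d_k$, with $d_k=(\log\mathcal N)^{(k)}(0)$. We write $g=e^\gamma$, and label the empty, full and stationary initial states by $\circ$, $\bullet$ and st.

Let $(x_1,\dots,x_n;q)_\infty=\prod_i\prod_{k\ge0}(1-q^kx_i)$, and on the unit circle let
$$F(z)=(2+z+z^{-1})^L\,\frac{(z^2,z^{-2};q)_\infty}{(az,a/z,bz,b/z;q)_\infty}.\tag{2}$$
Fourier coefficients are written $F_k$, $W_k$, and so on. The operator $P$ multiplies the $k$-th coefficient by $q^{|k|}$. The operator $X$ multiplies it by $q^{|k|}/(1-q^{|k|})$ for $k\ne0$ and annihilates constants. For every $\gamma>0$, there is a unique number $B>0$ and a unique real even function $W(z)=W(1/z)$ such that
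$$W=\log\big(1+BF\,e^{-XW}\big),\qquad W_0=2\gamma .\tag{3}$$
This is the equation of [5,6], and it gives $E=\frac{1-q}{2}\sum_{k\ge1}(-1)^{k-1}kW_k$. From $W$ we build
$$Q(z)=\exp\sum_{k\ge1}\frac{W_kz^k}{1-q^k},\qquad \mathcal S=\sum_{k\ge1}\frac{\frac k2W_k^2+W_{2k}}{1-q^k},\qquad \Delta=\det\big(1-e^{-W}P\big),\tag{4}$$
where the Fredholm determinant is taken on even functions.

Our **first main result** is that for all $L\ge1$, $0\le q<1$, $|a|,|b|<1$ and $\gamma>0$,
$$\mathcal N^{\circ}=\frac{2\,(g^{-1};q)_\infty}{Q(a)}\,\frac{e^{\mathcal S}}{\Delta},\qquad \mathcal N^{\bullet}=\frac{2\,(g^{-1};q)_\infty}{g^{L/2}\sqrt{Q(a)Q(b)}}\,\frac{e^{\mathcal S}}{\Delta},\tag{5}$$
$$\mathcal N^{\rm st}=\frac{4g^2\,(g^{-1};q)^2_\infty}{(q;q)_\infty\,BF_0}\,\frac{e^{\mathcal S}}{\Delta}.\tag{6}$$
Both sides are analytic at $\gamma=0$, so every $d_k$ follows by expanding in powers of $B$. For instance, with $\phi_k=F_k/F_0$,
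$$d_1^{\circ}=-\frac12+\sum_{k\ge1}\frac{2(1+q^k)\phi_k^2-2a^k\phi_k-q^k}{1-q^k}.\tag{7}$$

For $q=0$ and $\alpha=\beta=1$, formulas (5) and (6) are the integrated form of the three conjectures of [3], on the stationary branch of the spectrum. For $q=0$ the operator $P$ has rank one, so the Fredholm determinant is a feature of partial asymmetry.

We next take $L\to\infty$ at fixed $q$, with $\gamma=2s/\sqrt L$. We assume that $a,b$ stay away from $-1$ and that
$$\tfrac12\sqrt L(1-a)\to\hat a,\qquad \tfrac12\sqrt L(1-b)\to\hat b,\qquad \hat a,\hat b\in(0,\infty].$$
The KPZ height then has boundary slopes $-\hat a$ and $\hat b$, and $\log\mathcal N$ plays the role of the function $\nu_0(s)$ of [3]. For $y\in\mathbb R$, define
$$\mathsf W(y)=\log\Big(1+\frac{\zeta\,y^2e^{-y^2}}{(1+y^2/\hat a^2)(1+y^2/\hat b^2)}\Big),\qquad s=s(\zeta)=\frac1{4\pi}\int\mathsf W\,dy .\tag{8}$$
With $\widehat{\mathsf W}(p)=\int e^{ipy}\,\mathsf W\,dy$, set
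$$\mathsf S=\frac1{8\pi^2}\int_0^\infty p\,\widehat{\mathsf W}(p)^2dp,\qquad I(c)=\frac1{2\pi}\int\frac{c\,\mathsf W(y)}{c^2+y^2}\,dy,\qquad I(\infty)=0 .$$

Our **second main result** is that for every $q\in[0,1)$ and $s>0$,
$$\mathcal N^\circ\to\frac{s\,e^{\mathsf S-I(\hat a)}}{\zeta\,s'(\zeta)},\qquad \mathcal N^{\rm st}\to\frac{s^2\,e^{\mathsf S}}{\zeta^2s'(0)\,s'(\zeta)} .\tag{9}$$
The limit of $g^{L/2}\mathcal N^\bullet$ is that of $\mathcal N^\circ$ with $I(\hat a)$ replaced by $(I(\hat a)+I(\hat b))/2$. All Taylor coefficients at $s=0$ converge as well.

The limits do not depend on $q$. For $\hat a=\hat b=\infty$ they are the functions $e^{\nu_0^{\rm nw}}$ and $e^{\nu_0^{\rm stat}}$ of [3]. For finite slopes, the factor $e^{\mathsf S-I(\hat a)}$ already appears in the TASEP result of [4]. What is new in (9) is that it holds at every asymmetry.

The determinant survives at weak asymmetry. Let $\epsilon\to0$ with
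$$q=e^{-\epsilon},\qquad a=q^{\hat a},\qquad b=q^{\hat b},\qquad\gamma=\epsilon s,\qquad L\epsilon^2\to4\ell,$$
where $\hat a,\hat b,\ell\in(0,\infty)$. Put $G_c(y)=2\,\mathrm{Re}\,(\Gamma'/\Gamma)(c+iy)$, and let $G$ be convolution with $G_1/2\pi$. For small $\zeta$, we now define $\mathsf W$ by
$$\mathsf W=\log\Big(1+\zeta\,e^{-\ell y^2}\Big|\frac{\Gamma(\hat a+iy)\Gamma(\hat b+iy)}{\Gamma(2iy)}\Big|^2e^{G\mathsf W}\Big),\tag{10}$$
with $s(\zeta)$ as in (8). Up to normalization, this is the equation of Barraquand and Le Doussal [7] for the growth rate of the open KPZ equation. Set
$$\mathsf A=\frac{1}{\det\big(1-(1-e^{-\mathsf W})G\big)}\exp\Big(\frac1{8\pi^2}\int_0^\infty\frac{p\,\widehat{\mathsf W}(p)^2}{1-e^{-p}}\,dp-\frac1{4\pi}\int\mathsf W(y)\,G_1(2y)\,dy\Big),$$
with the determinant again on even functions.

Our **third main result** is that for small $s>0$, and for all Taylor coefficients at $s=0$,
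$$\epsilon^{s}\mathcal N^\circ\to\frac{\mathsf A\,e^{\frac1{4\pi}\int\mathsf W\,G_{\hat a}\,dy}}{\Gamma(s)\,\zeta\,s'(\zeta)},\qquad \mathcal N^{\rm st}\to\frac{\mathsf A}{\Gamma(s)^2\,\zeta^2s'(0)\,s'(\zeta)} .\tag{11}$$

The derivation needs no Bethe eigenvectors, and has three steps.

1. The spectrum solves $L$ quadratic equations [8]. By the Euler–Jacobi theorem, the entry of the spectral projector between the empty and full states is an inverse Jacobian.
2. A family of self-duality functions, adapted from the $Q$-operator of [6], relates this entry to $\mathcal N$.
3. The Jacobian is converted into $\Delta\,e^{-\mathcal S}$.

The first step is analogous to the Gaudin–Korepin norm formula [9], and $\Delta$ to the determinants in boundary $g$-functions [10].

*Conclusions.* – Formulas (5) and (6) give the late time correction to stationarity for open ASEP exactly, and (9) shows that this correction is universal in $q$. They concern the boundary height for three initial states. Other positions and initial states remain to be treated for $q>0$. In (9) and (11), the limit $t\to\infty$ is taken before $L\to\infty$. We expect (11) to describe the open KPZ equation [11] with droplet and stationary initial data, but we have not proved the exchange of limits that this requires.

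---

# Supplementary Material

Sections I to IV prove (5) and (6). Section V derives their consequences. The symbol $\propto$ means equality up to a nonzero factor independent of $\gamma$.

## I. Open ASEP

### I.1 Generator for the current

Let $M=M_{\rm in}+\sum_iM_{i,i+1}+M_{\rm out}$ be the generator acting on column vectors, with the off-diagonal entry of $M_{\rm in}$ multiplied by $g$. Then $\langle e^{\gamma H_0(t)}\rangle=\langle\Sigma|e^{tM}|\mathbb P_0\rangle$, where $\langle\Sigma|=(1,\dots,1)$.

By the Perron–Frobenius theorem, the top eigenvalue $E$ is simple. Its right and left eigenvectors $\psi,\phi$ are positive, and the projector $\Pi=\psi\phi^{\mathsf T}$ is real analytic in all parameters. We have $\mathcal N=\langle\Sigma|\Pi|\mathbb P_0\rangle$ and $\mathcal N(0)=1$.

### I.2 Integral equation

Put $\rho=1-e^{-W}$, and let $\langle\cdot,\cdot\rangle$ be the normalized scalar product on the circle. The operator $X$ is nonnegative and has a smooth kernel.

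Fix $B>0$. A real solution of the first equation in (3) is nonnegative, and satisfies
$$\log(e^W-1)+XW=\log(BF)$$
wherever $F>0$. The left side is strictly monotone in $W$, so the solution is unique.

Multiplying by $W$ and using $x\log(e^x-1)\ge x^2-1$ bounds $W$ in $L^2$, hence in $C^2$, locally uniformly in $B$. The linearization $1+\rho X$ is invertible because $\rho\ge0$. The solution obtained by iteration for small $B$ therefore continues to all $B>0$, analytically in $(B,q,a,b)$. Moreover
$$\kappa:=\frac{d\gamma}{d\log B}=\frac12\big\langle\rho^{1/2},(1+\rho^{1/2}X\rho^{1/2})^{-1}\rho^{1/2}\big\rangle>0 .\tag{S1}$$
If $\gamma$ stayed bounded as $B\to\infty$, then $XW$ would stay bounded and $W\to\infty$ almost everywhere, a contradiction. So $B\mapsto\gamma$ is a bijection of $(0,\infty)$.

Write $1-e^{-W}P=1-P+\rho P$. Replace the eigenvalue $1$ of $P$ by $1-t$, factor out $\det(1-P)$, and let $t\to0$. The formula for a rank one perturbation gives
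$$\Delta=2\kappa\,(q;q)_\infty\det(1+\rho X)>0 .\tag{S2}$$
The right side is unchanged if a constant is added to the kernel of $X$, both in the determinant and in (S1).

Both sides of (5) and (6) are thus real analytic. **It suffices to prove them for $0<q<1$, generic $a,b\in(-q,q)$ and small $\gamma>0$.** We assume this in Sections II to IV.

## II. Transfer matrix

### II.1 Exchange relations

With $\lambda(z)=(1-z)/(1-qz)$, set
$$\check R_i(z)=1+\lambda(z)M_{i,i+1},\qquad K_{\rm in}(z)=1+\frac{1-z^2}{\alpha(1+az)}M_{\rm in},\qquad K_{\rm out}(z)=1+\frac{1-z^2}{\beta(1+bz)}M_{\rm out}.$$
These matrices satisfy the Yang–Baxter, reflection and unitarity relations [12–14].

Attach a parameter $\xi_j$ to site $j$, and define
$$r_0=K_{\rm in}(\xi_1),\qquad r_i=\check R_i(\xi_{i+1}/\xi_i)\quad(0<i<L),\qquad r_L=K_{\rm out}(1/\xi_L).$$
The corresponding operations $\pi_i$ on the parameters are as follows: $\pi_0$ inverts $\xi_1$, $\pi_i$ exchanges $\xi_i$ and $\xi_{i+1}$, and $\pi_L$ inverts $\xi_L$.

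The scattering matrix $Y_j$ is the product of the $r_i$ that carries $\xi_j$ to the right end, reflects it, carries it to the left end, reflects it and returns it to site $j$. Each factor is evaluated at the current arrangement of the parameters. Up to second order in $\xi-1$,
$$Y_j=1+\frac{2(\xi_j-1)}{1-q}\,M+\dots\tag{S3}$$

Using an extra site $L+1$, Sklyanin's transfer matrix is $t(z)=\mathrm{tr}_{L+1}K^+(z)\mathcal M(z)$, with
$$\mathcal M(z)=\check R_L(z\xi_L)\cdots\check R_1(z\xi_1)\,K_{\rm in}(z)\,\check R_1(z/\xi_1)\cdots\check R_L(z/\xi_L),$$
$$K^+(z)=\frac{1-qz^2}{(1+bz)(1-q^2z^2)}\begin{pmatrix}1+qbz&1-q^2z^2\\0&z(b+qz)\end{pmatrix}.$$
The matrix $K^+$ is the solution of $\mathrm{tr}_2\,K_2^+(z)\check R_1(z^2)=K_{\rm out}(z)$. We use the following standard properties [12–14]:
$$[t(z),t(z')]=0,\qquad t(1/\xi_j)=Y_j=t(\xi_j)^{-1},\qquad t(z;\pi_i\xi)\,r_i=r_i\,t(z;\xi).\tag{S4}$$

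We also use a uniqueness principle, familiar from the $q$KZ equations [14]. Let a row vector satisfy $v(\pi_i\xi)r_i=c_i(\xi)v(\xi)$ for $0\le i<L$, with scalars $c_i$. If one component vanishes identically, so does every component reached from it by a hop or by an entry. Hence **$v=0$ as soon as $v|\circ\rangle=0$**.

Now let a matrix $A$ obey the last relation in (S4), with $\langle\circ|A|\circ\rangle=0$. Its row $\langle\circ|A$ vanishes by the above. Left multiplication by $r_1,\dots,r_L$ reaches all other rows, so $A=0$.

### II.2 Polynomial structure

Define
$$p(y)=\prod_j(y+y^{-1}+\xi_j+\xi_j^{-1}),\qquad \sigma(y)=(y-a)(y-b)\Big(\frac yq-\frac qy\Big)p(q/y),$$
$$\Omega(y)=\Big(y-\frac qy\Big)\Big(y-\frac1y\Big)\Big(\frac yq-\frac qy\Big)\prod_j\Big(1+\frac{\xi_j}y\Big)\Big(\frac1{\xi_j}+\frac yq\Big).$$
Then $T(y)=\sigma(y)\,t(-1/y)$ is a Laurent polynomial in $y$.

Let $k(z)=z(z+a)/(1+az)$ and $\theta=(1-q)/(1-qz^2)$. Between empty lattices, the entries of $\mathcal M$ on the extra site are
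$$\mathcal M_{00}=k,\qquad \mathcal M_{10}=g(1-k)\prod_j\lambda(z\xi_j),\qquad \mathcal M_{11}=\theta k+(1-\theta k)\prod_jq\lambda(z\xi_j)\lambda(z/\xi_j).$$
The last one follows by induction on $L$. Taking the trace gives
$$\langle\circ|T(y)|\circ\rangle=\sigma(y)k(-1/y)-\sigma(q/y)k(-y/q)+g\,\Omega(y).$$
The uniqueness principle turns the properties of this scalar into matrix identities:
$$T(q/y)=-T(y),\qquad T(y)=-gq^2y^{-L-3}+O(y^{-L-2}),\qquad T(\pm1)=\sigma(\pm1).\tag{S5}$$

### II.3 Residue formula

Take $\xi_j=e^{ij\delta}$ with $\delta>0$ small, and put $y_j=-\xi_j$.

A scalar Laurent polynomial obeying (S5) is $y-q/y$ times a polynomial of degree $L+2$ in $y+q/y$. It is therefore determined by the $L$ numbers $u_j=T(y_j)/\sigma(y_j)$. In particular, $\bar u_j=T(1/y_j)/\sigma(1/y_j)$ is an affine function of $u$, whose linear part does not depend on $g$.

By (S4), $u_j\mapsto Y_j$ is a representation of the algebra $\mathcal R=\mathbb C[u]/(u_j\bar u_j-1)_{j\le L}$.

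The leading forms of these $L$ equations vanish together only at $u=0$. Indeed, a common zero yields a polynomial in $y+q/y$ of degree at most $L+1$ with $L+2$ distinct roots, coming from $\pm1$ and from one of $y_j^{\pm1}$ for each $j$.

Under this hypothesis, the global Grothendieck residue $\mathrm{Res}:\mathcal R\to\mathbb C$ has the following classical properties [15].

- The pairing $\mathrm{Res}(ff')$ is nondegenerate.
- Its kernel consists of the classes of polynomials of degree less than $L$ (Euler–Jacobi).
- On polynomials of degree $L$, it depends only on the leading forms.
- A simple solution contributes $f/J$ to $\mathrm{Res}\,f$, where $J=\det\partial(u_j\bar u_j)/\partial u_k$.

Each $Y_j$ adds at most one particle, with a factor $g$, and removes at most one. So $\langle\bullet|f(Y)|\circ\rangle$ and $\langle\circ|f(Y)|\bullet\rangle$ vanish in degree less than $L$. In degree $L$, their dependence on $g$ is $g^L$ and $g^0$ respectively. Hence
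$$\langle\bullet|f(Y)|\circ\rangle=c\,g^L\,\mathrm{Res}\,f,\qquad\langle\circ|f(Y)|\bullet\rangle=c'\,\mathrm{Res}\,f ,$$
with $c,c'$ independent of $g$.

By (S3), $Y_1$ has a simple eigenvalue whose projector tends to the Perron–Frobenius projector as $\delta\to0$. We still call this projector $\Pi$. It is a polynomial in $Y_1$ with nonzero entries, so $c,c'\neq0$.

By nondegeneracy, the representation of $\mathcal R$ is faithful. Thus every solution of $u_j\bar u_j=1$ is a joint eigenvalue of the $Y_j$, and the solution associated with $\Pi$ is simple. At that solution,
$$\langle\bullet|\Pi|\circ\rangle\propto g^L/J,\qquad\langle\circ|\Pi|\bullet\rangle\propto1/J .\tag{S6}$$

## III. Self-duality functions

### III.1 Matrix product representation

The following is an inhomogeneous version of an operator of [6]. On states $|m\rangle$, $m\ge0$, let
$$A|m\rangle=q^m|m\rangle,\qquad e|m\rangle=|m+1\rangle,\qquad d|m\rangle=(1-q^m)(1-y^2q^{m-1})|m-1\rangle .$$
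Then $Ae=qeA$, $dA=qAd$ and $de-qed=(1-q)(1-y^2A^2)$. With $(x;q)_m=\prod_{k<m}(1-q^kx)$, define
$$Z(\xi)=\begin{pmatrix}d&1+yA/\xi\\1+yA\xi&e\end{pmatrix},\qquad U_m=g^{-m}(ay;q)_m,\qquad V_m=\frac{(by;q)_m\,(y^2q^m;q)_\infty}{(q;q)_m}.$$
For $g>1$, the matrix $D_y=\langle U|Z(\xi_1)\otimes\dots\otimes Z(\xi_L)|V\rangle$ is an entire function of $y$. It satisfies
$$D_y(\pi_i\xi)\,r_i=r_i^{\mathsf T}D_y(\xi),\qquad0\le i\le L .\tag{S7}$$
For $0<i<L$, each of the sixteen local entries reduces to the relations between $A$, $d$ and $e$. For $i=0$ and $i=L$, the only nontrivial entries reduce to $\langle U|(ge-1+ayA)=0$ and $(d-1+byA)|V\rangle=0$, which hold by the definitions of $U$ and $V$.

At $\xi=1$, the matrix $D_y$ is symmetric, and (S3) with (S7) gives $D_yM=M^{\mathsf T}D_y$. Three rows are then explicit:
$$\langle\circ|D_0=\frac{\langle\Sigma|}{(g^{-1};q)_\infty},\qquad\langle\circ|D_{1/b}\propto\langle\bullet|,\qquad\langle\bullet|D_{1/a}\propto\langle\circ| .\tag{S8}$$
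They follow respectively from $d|V\rangle=|V\rangle$ at $y=0$, from $|V\rangle\propto|0\rangle$ at $y=1/b$, and from $\langle U|=\langle0|$ at $y=1/a$.

The last fact also shows that $D_{1/a}$ does not depend on $g$. Using $D_{1/a}M=M^{\mathsf T}D_{1/a}$ at $g=1$, we get
$$D_{1/a}|\mathbb P_{\rm st}\rangle\propto|\Sigma\rangle .\tag{S9}$$

### III.2 Baxter's equation

Let $\varpi(y)=(1-ay)(1-by)$. We claim that the row $v_y=\langle\bullet|D_y$ satisfies
$$v_y\,T(y)=\frac{\sigma(y)\varpi(y)}g\,v_{qy}-\frac{g\,\sigma(q/y)}{\varpi(y/q)}\,v_{y/q}.\tag{S10}$$

Since $r_i|\bullet\rangle=|\bullet\rangle$ for $i<L$, all terms obey $v(\pi_i\xi)r_i=v(\xi)$. By the uniqueness principle, it is enough to check (S10) on $|\circ\rangle$. We have
$$v_y|\circ\rangle=\sum_{m\ge0}c_m(y)\,\Phi(yq^m),\qquad c_m=U_mV_m,\qquad\Phi(x)=\prod_j(1+x\xi_j).$$

The first factors of $Y_j$, up to and including the right reflection, fix $|\circ\rangle$. The remaining ones are absorbed by $v$. So $vY_j|\circ\rangle$ equals $v|\circ\rangle$ with $\xi_j$ inverted.

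Together with (S5), this determines $v\,T(y)|\circ\rangle$ linearly from $v|\circ\rangle$, by interpolation. With $\vartheta_x(y)=(1-x/y)/(1-xy)$, the image of $\Phi(x)$ is
$$\big[\sigma(y)\vartheta_x(y)-\sigma(q/y)\vartheta_x(q/y)\big]\Phi(x)+\Omega(y)\Big[g\,\Phi(x)-\frac{\varpi(x)\,\Phi(qx)}{(1-xy)(1-qx/y)}\Big].\tag{S11}$$
Indeed, this expression is odd under $y\to q/y$, and its poles at $y=1/x$ and $y=qx$ cancel. It has the required leading coefficient, and the required values at $\pm1$ and at the $y_j$.

Set $x=yq^m$, multiply by $c_m(y)$ and sum over $m$. We use
$$\frac{c_{m+1}}{c_m}=\frac{\varpi(x)}{g(1-xy)(1-qx/y)},\qquad c_m\vartheta_x(y)=\frac{\varpi(y)}{g}\,c_{m-1}(qy),\qquad c_m\vartheta_x(q/y)=\frac{g\,c_{m+1}(y/q)}{\varpi(y/q)},$$
with $c_{-1}=0$. The first identity makes the terms in $\Omega$ telescope to
$$g\,\Omega(y)\,c_0(y)\Phi(y)=-\frac{g\,\sigma(q/y)}{\varpi(y/q)}\,c_0(y/q)\Phi(y/q).$$
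The other two identities produce the right side of (S10), except for exactly this term. This proves (S10), which extends to $\xi=1$ by continuity.

## IV. Stationary eigenstate

### IV.1 Identification of the solution

Replace $(2+z+z^{-1})^L$ by $p(z)$ in $F$. For small $\gamma$, uniformly in $\delta$, iteration solves (3) in the algebra of functions analytic on an annulus slightly larger than $q\le|z|\le1/q$. Put
$$\Lambda=\frac{g^2}B,\qquad u(x)=\frac{Q(qx)}{g\,Q(x)},\qquad\varphi(y)=\frac{\sigma(q/y)}{u(y/q)} .$$
Equation (3) then reads
$$u(x)u(1/x)=e^{-W(x)},\qquad \rho(x)=\frac{F(x)}{\Lambda\,Q(x)Q(1/x)} .\tag{S12}$$
From the definitions, $\sigma(q/y)F(y/q)=-\sigma(y)F(y)$. Therefore
$$\varphi(y)\rho(y/q)=\frac{g\,\sigma(q/y)F(y/q)}{\Lambda\,Q(y)Q(q/y)}\quad\text{is odd under }y\to q/y .\tag{S13}$$

Consider the scalar function
$$T(y)=\sigma(y)u(y)-\varphi(y),\qquad 0<|y|\le1 .\tag{S14}$$
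Since $\sigma(y)u(y)=\varphi(q/y)e^{-W(y)}$, property (S13) shows that $T(q/y)=-T(y)$. So $T$ extends to a Laurent polynomial.

Both $\varphi$ and $W$ vanish at $\pm1$ and at $y_j^{\pm1}$. Hence
$$u(\pm1)=1,\qquad u(y_j)u(1/y_j)=1,\tag{S15}$$
where the sign in the first relation is fixed by continuity from $\gamma=0$.

It follows that $T$ obeys (S5), and that $u_j=u(y_j)$ solves the quadratic equations. By Section II.3 it is a joint eigenvalue. It equals $1$ at $\gamma=0$, so by continuity it is the one associated with $\Pi$. Letting $\delta\to0$ in (S3) gives $E=-\frac{1-q}2u'(-1)$, which is the formula of [5,6].

### IV.2 Computation of the Jacobian

We show that
$$J\propto\Lambda\,g^L\,Q(a)Q(b)\,\Delta\,e^{-\mathcal S}.\tag{S16}$$
The method is to write $J$ as the ratio of two operator determinants and to differentiate in $\gamma$.

**Linearized equations.** Put $x=z/\sqrt q$ and $y=\sqrt q\,z$, with $|z|=1$. Let $f(x)$ range over the Hardy space $H^2$ in the variable $z$, and identify the even function $f(x)+f(1/x)$ with $f$. Define
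$$\eta(x)=f(x)-f(qx),\qquad\mathcal L\eta(y)=\varphi(y)\eta(y/q)+\sigma(y)u(y)\eta(y),$$
$$h=\mathcal Kf=(1-e^{-W}P)\big(f(x)+f(1/x)\big)=\eta(x)+\eta(1/x)+\rho(x)\big[f(qx)+f(q/x)\big].$$
Thus $\mathcal L$ is the linearization of (S14), and $\det\mathcal K=\Delta$.

Write $\mathrm{Sym}\,k=k(y)+k(q/y)$, expanded in the basis $z^m+z^{-m}$, $m\ge0$. The key identity is
$$\mathrm{Sym}\,\mathcal L\eta=\mathrm{Sym}\big[\varphi(y)\,h(y/q)\big].\tag{S17}$$
To see this, apply $y\to q/y$ to the second term of $\mathcal L\eta$. The left side becomes $\mathrm{Sym}\,\varphi(y)[\eta(x)+e^{-W(x)}\eta(1/x)]$. The difference between the two sides is then $\mathrm{Sym}\,\varphi(y)\rho(y/q)[f(y)+f(q/y)]$, which vanishes by (S13).

**Two operators.** Choose $x_0$ on the unit circle with $F(x_0)\ne0$, and let $\mathcal X=\{x_0,1,-1,y_1,\dots,y_L\}$. Define
$$\mathcal Eh=\big(h|_{\mathcal X}\,;\ \mathrm{Sym}[\varphi(y)h(y/q)]\big),\qquad\mathcal A=\mathcal E\mathcal K,$$
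$$\mathcal A'f=\big(f(0),\ \text{coefficients of }z^{-L-2},\dots,z^{-1}\text{ in }\mathcal L\eta\,;\ \mathrm{Sym}\,\mathcal L\eta\big).$$
We identify the target space with $H^2$ by listing the $L+3$ finite components first.

Write $\varphi=z^{-L-3}\varphi_+$. The function $\varphi_+$ is analytic and nonzero for $|z|\le1$, and
$$\varphi_+\propto g\,\varpi(y/q)\,(1-y^2)\prod_j(1-y/y_j)(1-yy_j)\;\frac{Q(y/q)}{Q(y)} .\tag{S18}$$
The map $f(x)\mapsto f(qx)$ is trace class. So each of $\mathcal E$, $\mathcal A$ and $\mathcal A'$ is the Toeplitz operator with symbol $\varphi_+$ plus a trace class operator. In addition, $\mathcal A'$ is lower triangular, with diagonal entries $1$ and $(1-q^k)\varphi_+(0)$ for $k\ge1$. It is therefore invertible.

**Reduction to $J$.** By (S17), $\mathcal A$ and $\mathcal A'$ have the same last component. So $\det(\mathcal A\mathcal A'^{-1})$ is the determinant of a square block of size $L+3$, computed on the kernel of that component.

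On this kernel, $\Theta=\mathcal L\eta$ is an arbitrary Laurent polynomial of degree at most $L+2$ that is odd under $y\to q/y$. The constant $f(0)$ is also arbitrary. At $y\in\{\pm1,y_j^{\pm1}\}$ we have $\sigma(q/y)=0$, so
$$\Theta(y)=-\mathcal L\eta(q/y)=-T(y)\,\eta(1/y).$$
Consequently
$$h(\pm1)=-\frac{2\Theta(\pm1)}{\sigma(\pm1)},\qquad h(y_j)=-\frac{\Theta(y_j)}{T(y_j)}-\frac{\Theta(1/y_j)}{T(1/y_j)} .$$
When $\Theta(\pm1)=0$, the second expression is minus the variation of $u_j\bar u_j$ under $T\to T+\Theta$. Finally, $f=1$ gives $\Theta=0$ and $h=2\rho$, which vanishes on $\mathcal X$ except at $x_0$.

The block is thus block triangular in the coordinates $f(0)$, $\Theta(\pm1)$, $\Theta(y_j)$. The change to these coordinates does not depend on $\gamma$. Hence
$$\det(\mathcal A\mathcal A'^{-1})\propto\rho(x_0)\,J .\tag{S19}$$
In particular $\mathcal A$ is invertible for $\gamma>0$, and so is $\mathcal E$.

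**Variation in $\gamma$.** Let $C$ be a Toeplitz operator with smooth symbol $\tilde C$ plus a trace class operator. Write $\mathrm{Tr}\,C=\sum_k(C_{kk}-\tilde C_0)$. The Helton–Howe formula [16] states that
$$\mathrm{tr}[C,C']=\frac1{2\pi i}\oint\tilde C\,d\tilde C' .$$
So $\mathrm{Tr}$ is invariant under conjugation by operators with symbol $1$.

A dot denotes $d/d\gamma$. Since $\mathcal A'$ is triangular and $\varphi_+(0)\propto g$, we have $\mathrm{Tr}\,\mathcal A'^{-1}\dot{\mathcal A}'=-1$. Then (S19) gives
$$\frac d{d\gamma}\log\frac{\rho(x_0)J}{\Delta}=\mathrm{Tr}\,\mathcal E^{-1}\dot{\mathcal E}+1 .\tag{S20}$$

Now $\mathcal E=m_2^{-1}\mathcal E_0m_1$, where $\mathcal E_0$ is the value of $\mathcal E$ at $\gamma=0$. The operator $m_1$ multiplies even functions by $Q(x)Q(1/x)$. The operator $m_2$ multiplies the finite components by $Q(x)Q(1/x)$, $x\in\mathcal X$, and the last component by $Q(y)Q(q/y)/g$.

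Let $C=m_2^{-1}\dot m_2$ and $w=\log Q=\sum_{k\ge1}w_kx^k$. Then
$$\mathrm{Tr}\,\mathcal E^{-1}\dot{\mathcal E}=\mathrm{Tr}\,m_1^{-1}\dot m_1-\mathrm{Tr}\,C-\mathrm{tr}[\mathcal E^{-1}C,\mathcal E].$$
The first two terms are read off the diagonal entries:
$$\mathrm{Tr}\,m_1^{-1}\dot m_1=\sum_k\dot w_{2k},\qquad\mathrm{Tr}\,C=\sum_kq^k\dot w_{2k}+L+3+\sum_{x\in\mathcal X}\big(\dot w(x)+\dot w(1/x)\big).$$
The third term is $\frac1{2\pi i}\oint\dot w(q/y)\,d\log\varphi_+$. By (S18) it equals
$$\sum_kk(1-q^k)w_k\dot w_k-\dot w(a)-\dot w(b)-\dot w(q)-\dot w(-q)-\sum_j\big(\dot w(qy_j)+\dot w(q/y_j)\big).$$

Relations (S15) give
$$\dot w(\pm q)=\dot w(\pm1)+1,\qquad \dot w(qy_j)+\dot w(q/y_j)=\dot w(y_j)+\dot w(1/y_j)+2 .$$
We also have $w(1)+w(-1)=2\sum_kw_{2k}$ and $\mathcal S=\sum_k\big[\frac k2(1-q^k)w_k^2+(1+q^k)w_{2k}\big]$. The right side of (S20) therefore equals
$$L+\dot w(a)+\dot w(b)-\dot w(x_0)-\dot w(1/x_0)-\dot{\mathcal S}.$$
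Integrating, and using (S12) for $\rho(x_0)$, gives (S16).

### IV.3 Overlaps

We combine (S6) with (S16) and divide by the values at a fixed $\gamma$. This removes the constants, and we may then let $\delta\to0$. The result is
$$\psi(\bullet)\phi(\circ)\propto g^L\,\psi(\circ)\phi(\bullet)\propto\frac{e^{\mathcal S}}{\Lambda\,Q(a)Q(b)\,\Delta}.\tag{S21}$$

Since $D_yM=M^{\mathsf T}D_y$ and $E$ is simple, we have $D_y\psi=n(y)\,\phi$ for an entire function $n$. By (S10), $n$ solves the scalar Baxter equation. By (S14), so does $\mathcal Q(y)=(ay,by;q)_\infty Q(y)$.

A power series solution is determined by its constant term, because its $k$-th coefficient enters the recursion with the factor $q^{-k}-1$. Hence $n(y)=n(0)\mathcal Q(y)$. Moreover $n(0)\ne0$ by (S8), so $\mathcal Q$ is entire.

In terms of $\mathcal Q$, (S12) becomes, for all $y\neq0$,
$$\mathcal Q(y)\mathcal Q(1/y)-g^{-2}\varpi(y)\varpi(1/y)\,\mathcal Q(qy)\mathcal Q(q/y)=\Lambda^{-1}p(y)\,(y^2,y^{-2};q)_\infty .$$
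At $y=a$ and $y=b$ the second term vanishes. So $1/\mathcal Q(1/a)\propto\Lambda Q(a)$ and $1/\mathcal Q(1/b)\propto\Lambda Q(b)$.

Applying (S8) and (S9) to $\psi$, and using the symmetry of $D_y$, now gives
$$n(0)\,\phi(\circ)=\frac{\langle\Sigma|\psi\rangle}{(g^{-1};q)_\infty}\propto\Lambda Q(b)\,\psi(\bullet),$$
$$n(0)\,\phi(\bullet)\propto\Lambda Q(a)\,\psi(\circ),\qquad n(0)\,\phi^{\mathsf T}\mathbb P_{\rm st}\propto\Lambda Q(a)\,\langle\Sigma|\psi\rangle .$$
With (S21), these relations yield
$$\mathcal N^\circ\propto\frac{(g^{-1};q)_\infty\,e^{\mathcal S}}{Q(a)\,\Delta},\qquad\Big(\frac{\mathcal N^\bullet}{\mathcal N^\circ}\Big)^2\propto\frac{Q(a)}{g^LQ(b)},\qquad\frac{\mathcal N^{\rm st}}{\mathcal N^\circ}\propto(g^{-1};q)_\infty\,\Lambda\,Q(a).$$

As $\gamma\to0$, we have $(g^{-1};q)_\infty\sim\gamma(q;q)_\infty$, $\Delta\sim2\gamma(q;q)_\infty$ and $BF_0\sim2\gamma$. The condition $\mathcal N(0)=1$ then fixes the constants. This proves (5) and (6). ∎

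## V. KPZ fluctuations

Since $W(\pm1)=0$, we always have $\sum_{k\ge1}W_{2k}=-\gamma$.

### V.1 First cumulant

To the orders needed,
$$2\gamma=BF_0-(BF_0)^2\Big(\frac12+\sum_{k\ge1}\frac{1+q^k}{1-q^k}\phi_k^2\Big),\qquad\log\det(1+\rho X)=2\gamma\sum_{k\ge1}\frac{q^k(1+\phi_{2k})}{1-q^k}.$$
Inserting these in (S2) and (5) gives (7).

Inserting them in (6) gives $d_1^{\rm st}=0$ for all $L,q,a,b$. Stationarity requires this, and it was not used in the proof, so it is an independent check.

### V.2 TASEP with $\alpha=\beta=1$

Here $X=0$ and $\Delta=\rho_0=2\kappa$. Write $\rho=r(z)+r(1/z)$ with $r$ analytic in the disc. Then $r(0)=\kappa$ and $r(\pm1)=0$.

The function $zW'=\rho\,zF'/F$ is odd under $z\to1/z$, and $zF'/F=(L+1)\frac{z-1}{z+1}+\frac{z+1}{z-1}$. Hence
$$\frac{d}{d\log B}\sum_{k\ge1}\frac k2W_k^2=\oint\frac{dz}{2\pi iz}\,zW'(z)\,r(1/z)=-\oint\frac{dz}{2\pi iz}\,\frac{zF'}{F}\,r(z)^2=(L+2)\kappa^2 .\tag{S22}$$
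Formula (5) then gives
$$d\log(\kappa\mathcal N^\circ)=\Big((L+2)\kappa^2-\frac\kappa{1-g}-\kappa\Big)\frac{dB}B .$$
Also $\mathcal N^\bullet/\mathcal N^\circ=g^{-L/2}$ and $\mathcal N^{\rm st}/\mathcal N^\circ\propto g(g-1)/B$. These are the three conjectures of [3], where $B$ has the opposite sign. By analytic continuation, they hold on every sheet of the spectral curve connected to the stationary one.

### V.3 Large $L$ at fixed asymmetry

Put $z=e^{2iy/\sqrt L}$. Up to a constant, $F$ converges pointwise to the function multiplying $\zeta$ in (8). Since $\cos^{2L}(y/\sqrt L)\le e^{-y^2}$, the normalized $F$ and its derivative are $O(e^{-y^2/2})$, uniformly in $L$.

Because $W\ge0$, we have $|W_k|\le W_0=4s/\sqrt L$. So $XW$ and its derivative tend to zero uniformly. The condition $W_0=2\gamma$ reads $s=\frac1{4\pi}\int W\,dy$, and it forces the normalized $B$ to converge to $\zeta$. Thus $W\to\mathsf W$, with Gaussian bounds on $W$ and $dW/dy$.

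In $\mathcal S$ and $\log Q(a)$, replacing $1/(1-q^k)$ by $1$ costs $O(L^{-1/2})$. The sum $\frac12\sum kW_k^2$ is a Riemann sum for $\mathsf S$, and Parseval's identity for $dW/dy$ controls its tail. The Poisson formula gives $\sum a^kW_k\to I(\hat a)$.

The operator $\rho^{1/2}X\rho^{1/2}$ has trace $O(L^{-1/2})$. By (S1) and (S2),
$$\frac{\Delta}{(q;q)_\infty}\sim\rho_0\sim\frac{4\zeta s'(\zeta)}{\sqrt L},\qquad BF_0\sim\frac{4\zeta s'(0)}{\sqrt L},\qquad\frac{(g^{-1};q)_\infty}{(q;q)_\infty}\sim\frac{2s}{\sqrt L}.$$
This proves (9).

For small complex $\zeta$, equation (3) is a contraction in the norm $\sup e^{y^2/4}|W|$, uniformly in $L$. The same bounds hold, so Vitali's theorem gives convergence of the Taylor coefficients.

Finally, take $\hat a=\hat b=\infty$ and $\zeta=e^v$. Expanding (8) shows that $s=\chi'(v)$, with $\chi$ the function of [3], and that $s'(0)=1/(8\sqrt\pi)$. The limit of (S22) gives $\mathsf S=4\int_{-\infty}^v\chi''^2$. So (9) reduces to the formulas of [3].

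### V.4 Weak asymmetry

Put $z=e^{i\epsilon y}$, and use $(q^x;q)_\infty=(q;q)_\infty(1-q)^{1-x}/\Gamma_q(x)$. Up to a constant, $F$ equals
$$F_\epsilon(y)=\cos^{2L}(\epsilon y/2)\,\Big|\frac{\Gamma_q(\hat a+iy)\Gamma_q(\hat b+iy)}{\Gamma_q(2iy)}\Big|^2,$$
which converges to the weight in (10). The product formula for $\Gamma_q$ gives
$$|\Gamma_q(c+iy)|\le\Gamma_q(c),\qquad|\Gamma_q(2iy)|^{-2}\le Cy^2\prod_{k\ge1}(1+4y^2/k^2),$$
and similar bounds on derivatives. So $F_\epsilon$ and $F_\epsilon'$ are $O(e^{-\ell y^2/2})$, uniformly in $\epsilon$.

The series for $\Gamma_q'/\Gamma_q$ gives
$$2\epsilon\sum_{k\ge1}\frac{q^{ck}\cos(k\epsilon y)}{1-q^k}=2\log(1/\epsilon)-G_{c,\epsilon}(y),\tag{S23}$$
where $G_{c,\epsilon}\to G_c$ pointwise, with uniformly bounded derivatives. Hence $XW=4s\log(1/\epsilon)-G_\epsilon W$, where $G_\epsilon$ is convolution with $G_{1,\epsilon}/2\pi$.

Writing $BF=\zeta\epsilon^{-4s}F_\epsilon$ turns (3) into $W=\log(1+\zeta F_\epsilon e^{G_\epsilon W})$. For small complex $\zeta$ this is a contraction in the norm $\sup e^{\ell y^2/4}|W|$, uniformly in $\epsilon$. So $W$ tends to the solution of (10), with Gaussian bounds on $W$ and $W'$.

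In (S2) we may drop the constant part of the kernel of $X$. The resulting Fredholm series converges term by term, and is dominated by Hadamard's bound. Using (S23) also for $\sum q^kW_{2k}/(1-q^k)$ and for $\log Q(a)$, we obtain
$$\frac{e^{\mathcal S}}{\Delta}\sim\frac{\epsilon^{-2s}\,\mathsf A}{2\epsilon\,\zeta s'(\zeta)\,(q;q)_\infty},\qquad Q(a)\sim\epsilon^{-2s}e^{-\frac1{4\pi}\int\mathsf W\,G_{\hat a}\,dy},$$
$$BF_0\sim2\epsilon^{1-4s}\zeta s'(0),\qquad(g^{-1};q)_\infty\sim\frac{(q;q)_\infty\,\epsilon^{1-s}}{\Gamma(s)} .$$
Substituting in (5) and (6) gives (11), locally uniformly for small complex $s$. ∎
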